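\documentclass[preprint,11pt]{elsarticle}

\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\uref}{u_{\mathrm{ref}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sign}{\operatorname{Sign}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{A short proof of existence and of the sign-graph limit for an active
Cahn--Hilliard equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mitrovi\'c, Novak and \v{S}ukurica on
existence and strong second-order compactness for
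\[
\partial_tu
=\Delta_g\bigl(W'(u)-\mu\Delta_gu-\nu a(\Delta_gu)|\nabla_gu|_g\bigr)
+\lambda(x)\bigl(b(\uref)-b(u)\bigr)
\]
on a compact Riemannian manifold of any dimension, with or without boundary.
The Galerkin solution $u_m$ is tested with its own high-frequency part
$u_m-e^{\eps\Delta_g}u_m$. The time derivative then contributes the derivative
of a non-negative quadratic form, and a single inequality gives convergence in
both $L^2(0,T;H^2(M))$ and $C([0,T];L^2(M))$. No preliminary limit equation,
chain rule for weak solutions or regularisation in time is used in this proof.

The same compactness statement yields the steep-classifier limit. We also
recover uniqueness and stability in dimension two, and extend them to all
dimensions for the power-law anchoring $b(r)=|r|^{q-2}r$, $q>6$.
\end{abstract}

\begin{keyword}
Cahn--Hilliard equation \sep Riemannian manifolds \sep Galerkin method
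\sep heat semigroup \sep strong compactness \sep maximal monotone graph

\texttt{AMS subject classifications:} 35K35, 35K55, 58J35.
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

\subsection{The Cahn--Hilliard equation with an active response}

In the Cahn--Hilliard theory of phase separation \cite{CH}, an order parameter
$u$ is driven by the chemical potential $W'(u)-\mu\Delta_gu$, where
$W(u)=\frac14(1-u^2)^2$. Mitrovi\'c, Novak and \v{S}ukurica \cite{MNS} added to
this potential a non-variational term modelled on shock filters \cite{OR}, and
coupled the evolution to a reference state. Their problem, posed on a compact
Riemannian manifold $(M,g)$, is
\begin{equation}
\label{eq:main}
\begin{aligned}
\partial_tu
&=\Delta_g\bigl(W'(u)-\mu\Delta_gu-\nu a(\Delta_gu)|\nabla_gu|_g\bigr)
+\lambda(x)\bigl(b(\uref)-b(u)\bigr),\\
u(0)&=\uin .
\end{aligned}
\end{equation}
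The \emph{classifier} $a$ is bounded and non-decreasing. The \emph{anchoring
law} $b$ is non-decreasing and grows like $|r|^{q-2}r$ with $q>6$. The main
theorem of \cite{MNS} states that a subsequence of the spectral Galerkin
approximations converges strongly in $L^2(0,T;H^2(M))$ to a weak solution. The
purpose of this paper is to simplify its proof.

\subsection{Analytical obstruction and compactness mechanism}

The energy estimate bounds $\Delta_gu_m$ in $L^2$, whereas passing to the limit
in $a(\Delta_gu_m)$ calls for strong convergence. If the equation could be
tested with $u_m-u$, where $u$ is the weak limit, monotonicity would supply this
convergence. But $u$ does not lie in the Galerkin space, and it has little
regularity in time.

We replace $u$ in the test function by a smoothed copy of $u_m$. Let
$S_\eps=e^{\eps\Delta_g}$ be the heat semigroup. The operator $R=I-S_\eps$ is
diagonal in the Galerkin basis, with entries in $[0,1]$. Hence $Ru_m$ is an
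admissible test function, and
\[
\int_0^t(\partial_tu_m,Ru_m)\,d\tau
\ \geq\ \frac12\|Ru_m(t)\|_{L^2}^2-\frac12(R\uin,\uin).
\]
The last term is independent of $m$ and tends to zero with $\eps$. On the other
hand, $Ru_m$ differs from $u_m-u$ by $S_\eps u_m-u$. This difference tends to
zero \emph{strongly} in $L^2(0,T;H^2(M))\cap L^q((0,T)\times M)$ when first
$m\to\infty$ and then $\eps\downarrow0$, because $S_\eps$ is smoothing. So the
monotonicity argument goes through as though $u_m-u$ were admissible. The
remaining term $\|Ru_m(t)\|_{L^2}^2$ gives convergence in $C([0,T];L^2(M))$,
which settles continuity in time and the initial condition.

\subsection{Main results}

\begin{enumerate}[(i)]
\item Theorem~\ref{thm:existence} contains the existence and compactness
theorem \cite[Theorem~3.4]{MNS} in full. It adds convergence in
$C([0,T];L^2(M))$, and it requires $a$ to be continuous rather than $C^1$.

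\item Theorem~\ref{thm:steep} contains the steep-classifier limit
\cite[Theorem~4.2]{MNS}, for arbitrary weak solutions with classifiers
$\frac2\pi\arctan(Nr)$. It also allows $N$ and the Galerkin dimension to tend to
infinity together, at unrelated rates.

\item Theorem~\ref{thm:stability} and Corollary~\ref{cor:full} contain the
two-dimensional results \cite[Theorems~3.5 and~4.3, Corollary~4.4]{MNS}. For
$b(r)=|r|^{q-2}r$ they hold in every dimension.
\end{enumerate}

\subsection{Relation to earlier work}

A Euclidean equation with the same active term was studied in \cite{MN} by means
of entropy conditions and Young measures. Ordinary weak solutions were obtained
in \cite{MNS}. The proof there first derives a limit equation with an
unidentified active term. It then invokes a chain rule for that equation to
obtain a strong time trace \cite[Lemma~3.2]{MNS}. Next it regularises the limit
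by reflection, mollification in time and smoothing in space, with convergence of
the time derivative in a sum of dual spaces \cite[Lemma~3.3]{MNS}. Finally it
compares $u_m$ with the projection of this regularisation. The comparison is
carried out a second time for the steep limit.

The standard alternative is the monotonicity method of Minty, Leray and Lions
\cite{Minty,LL,Lions}; see \cite{BR} for an abstract pseudo-monotone version. It
also passes through a limit equation with an unidentified term. One applies an
integration-by-parts formula in time to that equation, and compares the
resulting energy equality with the approximate ones. Our proof of
Theorem~\ref{thm:existence} needs neither step, since the only identities it
uses before strong convergence is known are those of the finite-dimensional
system. We also replace the Aubin--Lions lemma by the Arzel\`a--Ascoli theorem,
and obtain the a priori bound from a pointwise inequality, without Gronwall's
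lemma.

Several ingredients are borrowed. The use of the monotonicity of $a$ and $b$
follows \cite{MNS} and goes back to \cite{LL}. Compactness of the individual
Fourier coefficients is Hopf's argument \cite{Hopf}. Testing with high modes is
familiar from the theory of attractors \cite{MWZ}, and Landes \cite{Landes}
introduced a regularisation in time for which the time-derivative term has a
sign. Fefferman, Hajduk and Robinson \cite{FHR} use the heat semigroup to
approximate simultaneously in Sobolev and Lebesgue norms, which sharp spectral
cut-offs cannot do in general, and they deduce an energy equality.
Lemma~\ref{lem:energy}, which we need only for results (ii) and (iii), is in
that spirit. The two-dimensional stability argument is that of \cite{MNS}. Its
extension uses an absorption device known for the Brinkman--Forchheimer
equations \cite{HR}. The simplification offered here is the use of
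$(I-S_\eps)u_m$ in place of a chain rule for the limit.

\subsection{Organization of the paper}

Section~\ref{sec:model} fixes the hypotheses and the notion of solution.
Section~\ref{sec:existence} proves the main theorem. Section~\ref{sec:steep}
derives the sign-graph limit and the stability results.

\section{Model and preliminaries}
\label{sec:model}

\subsection{Geometric setting and notation}

The manifold $(M,g)$ is compact and connected, has dimension $d$, and its
boundary is empty or of class $C^{1,1}$. We omit the subscript $g$ and the
measures in integrals. We fix $T>0$, put $Q_t=(0,t)\times M$, and write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(M)$.

Let $A=-\Delta$ with domain $H_D^2=H^2(M)\cap H_0^1(M)$, or $H_D^2=H^2(M)$ if
$M$ is closed. On this domain $\|\nabla z\|^2=(Az,z)$, and $\|z\|_{H^2}$ is
equivalent to $\|(I+A)z\|$. Let $(e_k)$ be an orthonormal eigenbasis of $A$,
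with eigenvalues $0\leq\kappa_k\uparrow\infty$. We denote by $P_m$ the
orthogonal projection onto $\mathcal V_m=\operatorname{span}\{e_1,\dots,e_m\}$.

\subsection{Hypotheses on the equation}

Throughout, $\mu,\nu>0$, $q>6$, $q'=q/(q-1)$, $W'(r)=r^3-r$, and
\[
\uin\in L^2(M),\qquad \uref\in L^q(M),\qquad
0<\lambda_*\leq\lambda(x)\leq\lambda^*<\infty\quad\text{a.e.}
\]
The function $b$ is continuous and non-decreasing, $b(0)=0$, and
\[
b(r)r\geq c_0|r|^q-c_1,\qquad |b(r)|\leq c_2\bigl(1+|r|^{q-1}\bigr)
\]
with positive constants $c_0,c_1,c_2$. A \emph{classifier} is a continuous
non-decreasing function $a:\mathbb R\to\mathbb R$ with $a(0)=0$ and
$|a|\leq M_a<\infty$. The sign graph is given by $\Sign(r)=\{r/|r|\}$ for
$r\neq0$ and $\Sign(0)=[-1,1]$.

\subsection{Functional framework}

As in \cite{MNS}, fix $s\geq2$ large enough for the continuous embedding
\[
\mathcal X:=D\bigl((I+A)^{s/2}\bigr)\hookrightarrow H_D^2\cap L^q(M)
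\]
to hold. We work in the space
$\mathcal E:=L^2(0,T;H_D^2)\cap L^q(Q_T)$, equipped with the sum of the two
norms.

We need two standard properties of $S_\eps=e^{-\eps A}$. First, since
$(1+\kappa)^{-1/2}$ and $(1+\kappa)^{s/2}e^{-\eps\kappa}$ vanish as
$\kappa\to\infty$, for each $\eps>0$ we have
\begin{equation}
\label{eq:tails}
\|I-P_k\|_{H_D^2\to H^1}\longrightarrow0,\qquad
\|S_\eps(I-P_k)\|_{L^2\to\mathcal X}\longrightarrow0
\qquad(k\to\infty).
\end{equation}
Second, $(S_\eps)$ is a strongly continuous contraction semigroup on $D(A)$ with
its graph norm, by the spectral theorem, and on $L^q(M)$, because it is a
symmetric Markov semigroup \cite[Sections~1.3--1.4]{Davies}. Dominated
convergence in time gives
\begin{equation}
\label{eq:approx}
S_\eps v\longrightarrow v\quad\text{in }\mathcal E\quad(\eps\downarrow0),
\qquad\text{for every }v\in\mathcal E.
\end{equation}

To $u\in\mathcal E$ and $\xi\in L^\infty(Q_T)$ we associate
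\begin{equation}
\label{eq:FG}
\begin{gathered}
F=\mu\Delta u+\nu\xi|\nabla u|-W'(u),\qquad
G=\lambda\bigl(b(u)-b(\uref)\bigr),\\
L^t(\varphi)=\int_{Q_t}\bigl(F\Delta\varphi+G\varphi\bigr),
\qquad\varphi\in\mathcal E,\quad 0\leq t\leq T.
\end{gathered}
\end{equation}
The growth conditions bound $\|F\|_{L^2(Q_T)}$ and $\|G\|_{L^{q'}(Q_T)}$ in
terms of $\|u\|_{\mathcal E}$, $\|\xi\|_{L^\infty}$ and the data. Moreover,
wherever $\xi\Delta u\geq0$,
\begin{equation}
\label{eq:coercive}
\begin{aligned}
F\Delta u+Gu
&\geq\frac\mu2|\Delta u|^2-\frac1{2\mu}|W'(u)|^2
+\lambda_*c_0|u|^q-\lambda^*c_1-\lambda^*|b(\uref)|\,|u|\\
&\geq\frac\mu2|\Delta u|^2+\frac{\lambda_*c_0}2|u|^q-C\bigl(1+|\uref|^q\bigr).
\end{aligned}
\end{equation}
Both steps use Young's inequality. The second also uses
$|W'(u)|^2\leq C(1+|u|^6)$ and $q>6$.

\begin{definition}[Weak solutions, after \cite{MNS}]
\label{def:weak}
Let $u\in\mathcal E$ be weakly continuous from $[0,T]$ to $L^2(M)$, and let
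$\xi\in L^\infty(Q_T)$. Suppose that $u(0)=\uin$, that
$\partial_tu\in L^{q'}(0,T;\mathcal X')$, and that, for each
$\varphi\in\mathcal X$,
\begin{equation}
\label{eq:weak}
\langle\partial_tu,\varphi\rangle+\int_M\bigl(F\Delta\varphi+G\varphi\bigr)=0
\qquad\text{for a.e. }t.
\end{equation}
If $\xi=a(\Delta u)$, we call $u$ a weak solution of \eqref{eq:main}. If
$\xi\in\Sign(\Delta u)$ a.e.\ and $u\in C([0,T];L^2(M))$, we call $(u,\xi)$ a
weak solution of the sign-graph problem.
\end{definition}

The three conditions on $u(0)$ and $\partial_tu$ are together equivalent to
\begin{equation}
\label{eq:modal}
(u(t),e_k)+L^t(e_k)=(\uin,e_k)\qquad\text{for all }k\geq1,\ t\in[0,T].
\end{equation}
Indeed, the integral in \eqref{eq:weak} defines an element
$h\in L^{q'}(0,T;\mathcal X')$. As the $e_k$ span a dense subspace of
$\mathcal X$, \eqref{eq:modal} says that $u(t)=\uin-\int_0^th$ in $\mathcal X'$.
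The product rule then gives, for all $\varphi\in C^1([0,T];\mathcal X)$ and
$t\in[0,T]$,
\begin{equation}
\label{eq:integrated}
(u(t),\varphi(t))-(\uin,\varphi(0))-\int_0^t(u,\partial_t\varphi)+L^t(\varphi)=0.
\end{equation}

\section{The continuous-classifier problem: existence and compactness}
\label{sec:existence}

Given functions $u_m$ and classifiers $a_m$, we put $\xi_m=a_m(\Delta u_m)$ and
write $F_m$, $G_m$, $L_m^t$ for the quantities \eqref{eq:FG} associated with
$(u_m,\xi_m)$. Note that $\xi_m\Delta u_m\geq0$, so \eqref{eq:coercive} applies.
For the main theorem $a_m=a$. Letting $a_m$ vary costs nothing and will give the
steep limit.

\subsection{The Galerkin problem}

A \emph{Galerkin solution} is a function $u_m\in C^1([0,T];\mathcal V_m)$ such
that $u_m(0)=P_m\uin$ and
\begin{equation}
\label{eq:galerkin}
(\partial_tu_m,\varphi)+\int_M\bigl(F_m\Delta\varphi+G_m\varphi\bigr)=0
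\qquad\text{for all }\varphi\in\mathcal V_m.
\end{equation}

\begin{proposition}[Galerkin solutions]
\label{prop:galerkin}
A Galerkin solution exists for every $m$. Each one satisfies, for all
$t\in[0,T]$ and $\eps>0$,
\begin{align}
(u_m(t),e_k)+L_m^t(e_k)&=(\uin,e_k),&&k\leq m,
\label{eq:low}\\
\tfrac12(Ru_m(t),u_m(t))+L_m^t(Ru_m)&\leq\tfrac12(R\uin,\uin),
&&R\in\{I,\,I-S_\eps\}.
\label{eq:high}
\end{align}
\end{proposition}

\begin{proof}
Since $\mathcal V_m\subset H_D^2\cap L^q(M)$, \eqref{eq:galerkin} is a system of
ordinary differential equations whose right-hand side is continuous, by
dominated convergence. Peano's theorem gives a local solution. The choice
$\varphi=u_m$ and \eqref{eq:coercive} give $\frac d{dt}\|u_m\|^2\leq C$, so the
solution extends to $[0,T]$. The choice $\varphi=e_k$ gives \eqref{eq:low}.

The operator $R$ is diagonal in the basis $(e_k)$, with entries in $[0,1]$. Thus
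$Ru_m\in\mathcal V_m$ and
\[
(\partial_tu_m,Ru_m)=\frac12\frac d{dt}(Ru_m,u_m),\qquad
(RP_m\uin,P_m\uin)\leq(R\uin,\uin).
\]
The choice $\varphi=Ru_m$ therefore gives \eqref{eq:high}.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}[Compactness]
\label{prop:compactness}
Let $(a_m)$ be a uniformly bounded, pointwise convergent sequence of
classifiers. Let $u_m\in C([0,T];L^2(M))\cap\mathcal E$ satisfy \eqref{eq:low}
and \eqref{eq:high}. Then there is a pair
$(u,\xi)\in\mathcal E\times L^\infty(Q_T)$ satisfying \eqref{eq:modal} such
that, along a subsequence,
\begin{gather}
u_m\longrightarrow u\quad\text{strongly in }
C([0,T];L^2(M))\cap L^2(0,T;H_D^2)\cap L^6(Q_T),
\label{eq:strong}\\
\xi_m\overset*\rightharpoonup\xi\quad\text{in }L^\infty(Q_T),\qquad
\xi_m|\nabla u_m|\rightharpoonup\xi|\nabla u|\quad\text{in }L^2(Q_T).
\label{eq:product}
\end{gather}
\end{proposition}

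\begin{proof}
\textbf{Step 1: bounds and low frequencies.}
By \eqref{eq:high} with $R=I$ and by \eqref{eq:coercive}, $(u_m)$ is bounded in
$C([0,T];L^2(M))\cap\mathcal E$. Hence there is a constant $K$ with
\begin{equation}
\label{eq:K}
|L_m^t(\varphi)|\leq K\|\varphi\|_{\mathcal E}
\qquad\text{for all }m,\ t,\ \varphi.
\end{equation}
For $m\geq k$ and $\tau<t$, \eqref{eq:low} then gives
\[
|(u_m(t)-u_m(\tau),e_k)|\leq K\|\mathbf 1_{(\tau,t)}e_k\|_{\mathcal E}
\leq C_k(t-\tau)^{1/q}.
\]
By the Arzel\`a--Ascoli theorem and a diagonal extraction, every coefficient
$(u_m(\cdot),e_k)$ converges uniformly on $[0,T]$. The bounds show that the
limits are the coefficients of a function
$u\in L^\infty(0,T;L^2(M))\cap\mathcal E$, and that $u_m\rightharpoonup u$ in
$L^2(0,T;H_D^2)$ and in $L^q(Q_T)$. For each $k$ we have $P_ku_m\to P_ku$ in
$C([0,T];\mathcal X)$, so \eqref{eq:tails} yields
\begin{equation}
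\label{eq:lowconv}
u_m\to u\ \text{ in }L^2(0,T;H^1(M)),\qquad
S_\eps u_m\to S_\eps u\ \text{ in }C([0,T];\mathcal X)\quad(\eps>0).
\end{equation}
Interpolating between $L^2$ and $L^q$, we get $u_m\to u$ in $L^6(Q_T)$, and
hence $W'(u_m)\to W'(u)$ in $L^2(Q_T)$.

\medskip\noindent
\textbf{Step 2: high frequencies.}
Fix $\eps>0$, and put $R=I-S_\eps$ and $w_m=u_m-u$. Then
$w_m=Ru_m+(S_\eps u_m-u)$. Also $\|Rz\|^2\leq(Rz,z)$, because $0\leq R\leq I$.
Thus \eqref{eq:high} and \eqref{eq:K} give
\begin{equation}
\label{eq:upper}
\tfrac12\|Ru_m(t)\|^2+L_m^t(w_m)
\leq\tfrac12(R\uin,\uin)+K\|S_\eps u_m-u\|_{\mathcal E}.
\end{equation}
As $a_m$ and $b$ are non-decreasing, we have
$\xi_m\Delta w_m\geq a_m(\Delta u)\Delta w_m$ and $b(u_m)w_m\geq b(u)w_m$.
Therefore
\begin{equation}
\label{eq:lower}
L_m^t(w_m)\geq\mu\|\Delta w_m\|_{L^2(Q_t)}^2
+\int_{Q_t}\bigl(f_m\Delta w_m+Gw_m\bigr),
\end{equation}
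where $G=\lambda(b(u)-b(\uref))\in L^{q'}(Q_T)$ and
\[
f_m=\mu\Delta u+\nu a_m(\Delta u)|\nabla u_m|-W'(u_m).
\]
The factor $a_m(\Delta u)$ is uniformly bounded and converges pointwise. By
Step~1, $f_m$ therefore converges strongly in $L^2(Q_T)$, to $f$ say. Since
$\Delta w_m\rightharpoonup0$ in $L^2(Q_T)$ and $w_m\rightharpoonup0$ in
$L^q(Q_T)$, the integral in \eqref{eq:lower} tends to zero. It does so uniformly
in $t$: replacing $f_m$ by $f$ makes a uniformly small error, and the resulting
functions of $t$ are equicontinuous by H\"older's inequality.

Combining \eqref{eq:lowconv}--\eqref{eq:lower}, we obtain
\begin{equation}
\label{eq:key}
\limsup_{m\to\infty}\ \sup_{0\leq t\leq T}
\Bigl(\tfrac12\|u_m(t)-S_\eps u_m(t)\|^2+\mu\|\Delta w_m\|_{L^2(Q_t)}^2\Bigr)
\leq\omega(\eps),
\end{equation}
where
\[
\omega(\eps)=\tfrac12(\uin-S_\eps\uin,\uin)+K\|S_\eps u-u\|_{\mathcal E}.
\]
By \eqref{eq:approx} and the continuity of $S_\eps$ on $L^2(M)$,
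$\omega(\eps)\to0$ as $\eps\downarrow0$. The second term in \eqref{eq:key} does
not depend on $\eps$, so $\Delta u_m\to\Delta u$ in $L^2(Q_T)$. The first term
and \eqref{eq:lowconv} give
\[
\limsup_{m,n\to\infty}\ \sup_{0\leq t\leq T}\|u_m(t)-u_n(t)\|
\leq2\sqrt{2\omega(\eps)},
\]
so $(u_m)$ is a Cauchy sequence in $C([0,T];L^2(M))$. This proves
\eqref{eq:strong}.

\medskip\noindent
\textbf{Step 3: the equation.}
Extract further so that $\xi_m\overset*\rightharpoonup\xi$ and $u_m\to u$ a.e.
The strong convergence of $|\nabla u_m|$ in $L^2(Q_T)$ gives \eqref{eq:product},
and so $F_m\rightharpoonup F$ in $L^2(Q_T)$. The sequence $G_m$ is bounded in
$L^{q'}(Q_T)$ and tends to $G$ a.e., hence weakly. Letting $m\to\infty$ in
\eqref{eq:low} gives \eqref{eq:modal}.
\end{proof}

\begin{theorem}[Existence and strong second-order compactness]
\label{thm:existence}
Assume the hypotheses of Section~\ref{sec:model}, with $d$ arbitrary, and let
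$a$ be a classifier. Every sequence $(u_m)$ of Galerkin solutions has a
subsequence such that
\begin{align*}
u_m&\longrightarrow u
&&\text{strongly in }C([0,T];L^2(M))\cap L^2(0,T;H_D^2)\cap L^6(Q_T),\\
a(\Delta u_m)|\nabla u_m|&\longrightarrow a(\Delta u)|\nabla u|
&&\text{strongly in }L^2(Q_T).
\end{align*}
The limit is a weak solution of \eqref{eq:main}. In particular,
\[
u\in C([0,T];L^2(M))\cap L^2(0,T;H_D^2)\cap L^q(Q_T),\qquad
\partial_tu\in L^{q'}(0,T;\mathcal X'),
\]
$u(0)=\uin$, and \eqref{eq:integrated} holds with $\xi=a(\Delta u)$.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:galerkin} and~\ref{prop:compactness} with $a_m=a$,
and extract so that $\Delta u_m\to\Delta u$ a.e. Then $\xi_m\to a(\Delta u)$
boundedly and a.e. Hence $\xi=a(\Delta u)$, and $\xi_m|\nabla u_m|$ converges
strongly in $L^2(Q_T)$. The remaining assertions follow from \eqref{eq:modal}.
\end{proof}

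\section{The sign-graph limit, uniqueness, and stability}
\label{sec:steep}

The results of this section concern all weak solutions, including any that are
not Galerkin limits. We first check that they too satisfy \eqref{eq:high}.

\begin{lemma}[Weighted energy identity]
\label{lem:energy}
Let $F\in L^2(Q_T)$ and $G\in L^{q'}(Q_T)$ be arbitrary, and put
$L^t(\varphi)=\int_{Q_t}(F\Delta\varphi+G\varphi)$. Let $v\in\mathcal E$ be
weakly continuous from $[0,T]$ to $L^2(M)$, with
$(v(t),e_k)+L^t(e_k)=(v(0),e_k)$ for all $k$ and $t$. Then
$v\in C([0,T];L^2(M))$ and
\begin{equation}
\label{eq:energy}
\tfrac12(S_\eps v(t),v(t))+L^t(S_\eps v)=\tfrac12(S_\eps v(0),v(0))
\qquad\text{for all }\eps\geq0,\ t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps>0$. Each coefficient $(v,e_k)$ is absolutely continuous. Multiply its
differential equation by $e^{-\eps\kappa_k}(v,e_k)$, sum over $k\leq n$, and
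integrate. This gives \eqref{eq:energy} with $S_\eps P_n$ in place of $S_\eps$.
Since $v$ is bounded in $L^2(M)$, \eqref{eq:tails} allows us to let
$n\to\infty$. The case $\eps=0$ follows by \eqref{eq:approx}. It shows that
$\|v(t)\|$ is continuous, which together with weak continuity gives strong
continuity.
\end{proof}

\begin{theorem}[Steep-classifier limit]
\label{thm:steep}
Let $N_m\to\infty$ and $a_m(r)=\frac2\pi\arctan(N_mr)$. For each $m$, let $u_m$
be either a weak solution of \eqref{eq:main} or a Galerkin solution in
$\mathcal V_m$, with classifier $a_m$ and fixed data $(\uin,\uref)$. Then, in
any dimension, a subsequence satisfies \eqref{eq:strong} and \eqref{eq:product},
and $(u,\xi)$ is a weak solution of the sign-graph problem.
\end{theorem}

\begin{proof}
A weak solution satisfies \eqref{eq:low} by \eqref{eq:modal}. By
Lemma~\ref{lem:energy} it is continuous in $L^2(M)$ and satisfies
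\eqref{eq:high}: take $\eps=0$ for $R=I$, and subtract two instances of
\eqref{eq:energy} for $R=I-S_\eps$. Galerkin solutions are covered by
Proposition~\ref{prop:galerkin}. Thus Proposition~\ref{prop:compactness}
applies, and $|\xi|\leq1$. Extract so that $\Delta u_m\to\Delta u$ a.e. Almost
everywhere on $\{\Delta u\neq0\}$ we then have
$a_m(\Delta u_m)\to\Delta u/|\Delta u|$. By dominated convergence,
$\xi=\Delta u/|\Delta u|$ on that set, and so $\xi\in\Sign(\Delta u)$ a.e.
\end{proof}

\begin{theorem}[Uniqueness and stability]
\label{thm:stability}
Assume one of the following:
\begin{enumerate}[(a)]
\item $d=2$;
\item $d$ is arbitrary and $b(r)=|r|^{q-2}r$.
\end{enumerate}
Let $u$ and $v$ be weak solutions, both for the same classifier $a$ or both for
the sign graph, with data $(\uin,\uref)$ and
$(v_{\mathrm{in}},v_{\mathrm{ref}})$. If
$\beta:=b(\uref)-b(v_{\mathrm{ref}})\in L^2(M)$, then
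\[
\sup_{0\leq t\leq T}\|u(t)-v(t)\|^2+\|\Delta(u-v)\|_{L^2(Q_T)}^2
\leq C_T\bigl(\|\uin-v_{\mathrm{in}}\|^2+\|\beta\|^2\bigr).
\]
Put $M_a=1$ for the sign graph. In case (a), $C_T$ depends only on $T$, $(M,g)$,
$\mu$, $\nu$, $\lambda^*$, $M_a$ and the norms of $u,v$ in
$L^\infty(0,T;L^2(M))\cap L^2(0,T;H_D^2)$. In case (b), it depends only on $T$,
$\mu$, $\nu$, $\lambda_*$, $\lambda^*$, $M_a$ and $q$.
\end{theorem}

\begin{proof}
Let $\xi,\eta$ be the multipliers of $u,v$, and put $w=u-v$. Monotonicity gives
$(\xi-\eta)\Delta w\geq0$, whence
\[
\bigl(\xi|\nabla u|-\eta|\nabla v|\bigr)\Delta w
\geq\eta\bigl(|\nabla u|-|\nabla v|\bigr)\Delta w
\geq-M_a|\nabla w|\,|\Delta w|.
\]
We also have $\|\nabla w\|^2\leq\|w\|\,\|\Delta w\|$ and
$|W'(u)-W'(v)|\leq C(1+u^2+v^2)|w|$. Lemma~\ref{lem:energy}, applied to $w$ with
$\eps=0$, and Young's inequality now give
\begin{equation}
\label{eq:difference}
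\begin{aligned}
&\|w(t)\|^2+\mu\|\Delta w\|_{L^2(Q_t)}^2
+2\int_{Q_t}\lambda\bigl(b(u)-b(v)\bigr)w\\
&\qquad\leq\|w(0)\|^2+T\|\beta\|^2+C_1\int_{Q_t}(1+u^4+v^4)w^2,
\end{aligned}
\end{equation}
with $C_1=C_1(\mu,\nu,\lambda^*,M_a)$.

In case (a), discard the anchoring integral, which is non-negative. Agmon's
inequality $\|z\|_{L^\infty}^2\leq C\|z\|\,\|z\|_{H^2}$, valid for $d=2$
\cite{Agmon}, shows that $\|u\|_{L^\infty(M)}^4+\|v\|_{L^\infty(M)}^4$ is
integrable in time. Gronwall's lemma gives the estimate.

In case (b),
\begin{align*}
2\bigl(b(u)-b(v)\bigr)w
&=\bigl(|u|^{q-2}+|v|^{q-2}\bigr)w^2
+\bigl(|u|^{q-2}-|v|^{q-2}\bigr)(u^2-v^2)\\
&\geq\bigl(|u|^{q-2}+|v|^{q-2}\bigr)w^2.
\end{align*}
Since $q-2>4$, there is $C_2$ with $C_1r^4\leq\lambda_*|r|^{q-2}+C_2$ for all
$r$. The anchoring integral in \eqref{eq:difference} thus absorbs the quartic
terms, up to $2C_2\int_{Q_t}w^2$. Gronwall's lemma again gives the estimate.
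\end{proof}

\begin{corollary}[Convergence without extraction]
\label{cor:full}
In cases (a) and (b), the whole sequence $(u_m)$ in Theorem~\ref{thm:existence}
or Theorem~\ref{thm:steep} converges in the sense of \eqref{eq:strong}, and its
limit is the unique state solving the corresponding problem.
\end{corollary}

\begin{proof}
The proofs of the two theorems apply to any subsequence, so the sequence is
relatively compact in the space appearing in \eqref{eq:strong}. Its cluster
points are solutions with the same data, and they coincide by
Theorem~\ref{thm:stability}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon}
S.~Agmon, \emph{Lectures on Elliptic Boundary Value Problems}, Van Nostrand,
Princeton, 1965.

\bibitem{BR}
E.~B\"aumle, M.~R\r{u}\v{z}i\v{c}ka, Note on the existence theory for evolution
equations with pseudo-monotone operators, arXiv:1510.00151.

\bibitem{CH}
J.~W.~Cahn, J.~E.~Hilliard, Free energy of a nonuniform system. I. Interfacial
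free energy, J. Chem. Phys. 28 (1958) 258--267.

\bibitem{Davies}
E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University
Press, Cambridge, 1989.

\bibitem{FHR}
C.~L.~Fefferman, K.~W.~Hajduk, J.~C.~Robinson, Simultaneous approximation in
Lebesgue and Sobolev norms via eigenspaces, Proc. Lond. Math. Soc. 125 (2022)
759--777; arXiv:1904.03337.

\bibitem{HR}
K.~W.~Hajduk, J.~C.~Robinson, Energy equality for the 3D critical convective
Brinkman--Forchheimer equations, J. Differential Equations 263 (2017)
7141--7161.

\bibitem{Hopf}
E.~Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen
Grundgleichungen, Math. Nachr. 4 (1951) 213--231.

\bibitem{Landes}
R.~Landes, On the existence of weak solutions for quasilinear parabolic
initial-boundary value problems, Proc. Roy. Soc. Edinburgh Sect. A 89 (1981)
217--237.

\bibitem{LL}
J.~Leray, J.-L.~Lions, Quelques r\'esultats de Vi\v{s}ik sur les probl\`emes
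elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder, Bull. Soc.
Math. France 93 (1965) 97--107.

\bibitem{Lions}
J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux
limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MWZ}
Q.~Ma, S.~Wang, C.~Zhong, Necessary and sufficient conditions for the existence
of global attractors for semigroups and applications, Indiana Univ. Math. J. 51
(2002) 1541--1559.

\bibitem{Minty}
G.~J.~Minty, Monotone (nonlinear) operators in Hilbert space, Duke Math. J. 29
(1962) 341--346.

\bibitem{MN}
D.~Mitrovi\'c, A.~Novak, Navigating the complex landscape of shock filter
Cahn--Hilliard equation: from regularized to entropy solutions, Arch. Ration.
Mech. Anal. 248 (2024); arXiv:2310.20383.

\bibitem{MNS}
D.~Mitrovi\'c, A.~Novak, A.~\v{S}ukurica, Well-posedness and a sign-graph limit
for an active Cahn--Hilliard equation on Riemannian manifolds,
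arXiv:2609.07669 (2026).

\bibitem{OR}
S.~Osher, L.~I.~Rudin, Feature-oriented image enhancement using shock filters,
SIAM J. Numer. Anal. 27 (1990) 919--940.

\end{thebibliography}

\end{document}
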